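\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2cm, right=2cm, top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}
\title{A short proof of the controllability of cascade Stokes and Navier-Stokes systems by $N-1$ scalar controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Takahashi, de Teresa and Wu-Zhang proved that a cascade of $m$ Stokes systems in dimension $N$, with couplings of order zero and one, is null controllable by $N-1$ scalar controls placed in the first system. We give a simpler proof of their theorem. By choosing a time at which a weighted energy is maximal, we reduce the observability inequality to adjoint solutions whose rate of decay is known. For these solutions a thin layer along the boundary can be discarded. The only Carleman estimate we need is then the classical one for the heat equation, applied to functions that vanish near the boundary, and the cascade is handled by one interpolation inequality. The local null controllability of the coupled Navier-Stokes systems follows.
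\end{abstract}

\section{Introduction}

The null controllability of the heat equation from an arbitrary open set goes back to \cite{FI,LR}. For the Stokes and Navier-Stokes systems we refer to \cite{Ima,FCGIP}, and to \cite{CG} for the fact that one component of the control can be dropped. When several equations are coupled, one would like to control only one of them. This was achieved in \cite{GBdT} for cascades of heat equations, in \cite{Gue,CaG} for two coupled fluids, and by Takahashi, de Teresa and Wu-Zhang \cite{TTW} for cascades of any number of fluids. The purpose of this article is to prove the results of \cite{TTW} by a shorter and more elementary argument.

The setting is the following. Let $\Omega\subset\mathbb{R}^N$, $N\in\{2,3\}$, be a bounded connected open set of class $C^3$, and let $\omega\subset\Omega$ be open and nonempty. For $T>0$ we put $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. The velocities $y=(y^{(1)},\ldots,y^{(m)})$ satisfy, for $1\leq i\leq m$,
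\begin{equation}\label{sys}
\begin{cases}
\displaystyle\partial_t y^{(i)}-\nu_i\Delta y^{(i)}+\varepsilon (y^{(i)}\cdot\nabla)y^{(i)}+\nabla p^{(i)}
=\sum_{j=1}^m\left((B_{i,j}\cdot\nabla)y^{(j)}+a_{i,j}y^{(j)}\right)+D_iv1_\omega&\text{in }Q,\\
\nabla\cdot y^{(i)}=0&\text{in }Q,\\
y^{(i)}=0&\text{on }\Sigma,\\
y^{(i)}(\cdot,0)=y_0^{(i)}&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\nu_i>0$, $a_{i,j}\in\mathbb{R}$ and $B_{i,j}\in\mathbb{R}^N$ are constants, and $\varepsilon$ is $0$ (Stokes) or $1$ (Navier-Stokes). The coupling is a cascade,
\begin{equation}\label{hypAB}
a_{i+1,i}\neq0\quad(1\leq i\leq m-1),\qquad a_{i,j}=0\quad\text{if }i\geq j+2,\qquad B_{i,j}=0\quad\text{if }i\geq j+1,
\end{equation}
and the control $v=(v_1,\ldots,v_{N-1})$ enters through
\begin{equation}\label{hypD}
D_1v=(v_1,\ldots,v_{N-1},0),\qquad D_i=0\quad(2\leq i\leq m).
\end{equation}
The state spaces are $\mathcal{H}=H^m$ and $\mathcal{V}=V^m$, the products of $m$ copies of
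$$
H=\{u\in L^2(\Omega)^N:\ \nabla\cdot u=0\text{ in }\Omega,\ u\cdot\mathbf{n}=0\text{ on }\partial\Omega\},\qquad V=H\cap H^1_0(\Omega)^N.
$$
We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, whatever the number of components. The main theorem of \cite{TTW}, together with the bound on the control given by our proof, reads as follows.

\begin{theorem}\label{T1}
Let $\varepsilon=0$ and suppose that \eqref{hypAB} and \eqref{hypD} hold. Given $T>0$ and $y_0\in\mathcal{H}$, one can find $v\in L^2(0,T;L^2(\omega)^{N-1})$ for which the solution of \eqref{sys} satisfies $y(\cdot,T)=0$. For $T\leq1$, one can moreover require
$$
\|v\|_{L^2(\omega\times(0,T))}\leq e^{C/T^{20}}\|y_0\|,
$$
with $C$ independent of $T$ and $y_0$.
\end{theorem}

The nonlinear result of \cite{TTW} is a consequence of this statement.

\begin{theorem}\label{T2}
Let $\varepsilon=1$ and suppose that \eqref{hypAB} and \eqref{hypD} hold. For each $T>0$ there is $\rho>0$ with the following property: if $y_0\in\mathcal{V}$ and $\|y_0\|_{\mathcal{V}}\leq\rho$, then for some $v\in L^2(0,T;L^2(\omega)^{N-1})$ the system \eqref{sys} has a strong solution on $[0,T]$ with $y(\cdot,T)=0$.
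\end{theorem}

We work with the adjoint system, written forward in time: for $1\leq i\leq m$,
\begin{equation}\label{adj}
\begin{cases}
\displaystyle\partial_t\varphi^{(i)}-\nu_i\Delta\varphi^{(i)}+\nabla\pi^{(i)}+\sum_{j=1}^i\left((B_{j,i}\cdot\nabla)\varphi^{(j)}-a_{j,i}\varphi^{(j)}\right)=a_{i+1,i}\varphi^{(i+1)}&\text{in }\Omega\times(0,\infty),\\
\nabla\cdot\varphi^{(i)}=0&\text{in }\Omega\times(0,\infty),\\
\varphi^{(i)}=0&\text{on }\partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
with $\varphi(0)=\varphi_0\in\mathcal{H}$, and where the right-hand side is $0$ for $i=m$. For a vector $u\in\mathbb{R}^N$, let $\widehat u=(u_1,\ldots,u_{N-1})$. By duality, Theorem \ref{T1} reduces to the observability inequality
\begin{equation}\label{obs}
\|\varphi(T)\|\leq e^{C/T^{20}}\,\|\widehat\varphi^{(1)}\|_{L^2(\omega\times(0,T))}\qquad(0<T\leq1).
\end{equation}

As in \cite{TTW}, we start from two observations of Coron and Guerrero \cite{CG}: the functions $w^{(i)}=\Delta\widehat\varphi^{(i)}$ solve heat equations without pressure, and they determine $\varphi$. The difficulty is that they satisfy no boundary condition. In \cite{TTW} it is overcome by applying to $\nabla^2w^{(i)}$ the Carleman estimate with nonhomogeneous boundary data of \cite{IPY}, along with two other Carleman estimates. The boundary terms are absorbed by means of weighted regularity estimates going up to $H^5(\Omega)$, and the local terms are removed one by one, each with its own weight.

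Several later works are close to this problem. For couplings of order zero, a Kalman condition is obtained in \cite{TTW2}. It is revisited in \cite{LBdT}, for controls with $N$ components, by a method based on the spectral inequality of \cite{CSL}; a spectral inequality with $N-1$ components is proved in \cite{CSFSS} by semiclassical analysis. The spectral approach gives the optimal cost $e^{C/T}$, which we do not reach, but it uses that the coupling preserves the eigenspaces of the Stokes operator, and this fails in general for the terms $B_{i,j}\cdot\nabla$. Roy and Takahashi \cite[Section 3]{RT} give a short treatment of the boundary terms for one Stokes system, in a situation where all the components of $\Delta\varphi$ can be read from the observation. They use that $\|\Delta\varphi\|$ controls the $H^2$ norm of $\varphi$, a bound that we do not have for $\Delta\widehat\varphi$. To our knowledge, the proof in \cite{TTW} is so far the only one that covers Theorem \ref{T1} entirely.

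Our proof contains no boundary term. It rests on two remarks. First, at a time where $e^{-1/t^{20}}\|\varphi(t)\|$ is maximal, we get for free an upper bound $\lambda$ on the rate at which $\varphi$ has been decaying. Second, by parabolic smoothing, a boundary layer whose width is a suitable negative power of $\lambda$ is then negligible. We can therefore multiply $w$ by a cut-off function that varies inside this layer, and apply the classical Carleman estimate of \cite{FI}. The error due to the cut-off is exponentially small, so that polynomial losses do not matter. For the same reason, a crude interpolation inequality disposes of the whole cascade.

Both remarks have antecedents. Playing a decay rate $\lambda$ against a cost $e^{C\lambda^\gamma}$ with $\gamma<1$ is the principle of Lebeau and Robbiano \cite{LR}, which we use without spectral projections or iteration. Measuring the frequency of a solution by its decay is customary in logarithmic convexity arguments (see \cite{PW}), and selecting a point where a weighted quantity is almost maximal is a familiar device in blow-up analysis (see \cite{PQS}). That regularity can make up for the missing boundary condition is already the idea of \cite{CG,CSL}. Finally, expressing all the unknowns as derivatives of the observation is the dual form of the algebraic solvability of \cite{CL}, and is also done in \cite{RT}.

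Section \ref{S2} collects the classical tools and an elementary inequality for divergence-free fields. In Section \ref{S3} we observe the solutions of \eqref{adj} whose rate of decay is known. In Section \ref{S4} we deduce \eqref{obs} and the two theorems.

\section{Preliminaries}\label{S2}

The letters $C$ and $c$ stand for positive constants that depend only on $\Omega$, $\omega$, $m$ and the coefficients $\nu_i$, $a_{i,j}$, $B_{i,j}$. We fix a nonempty open set $\omega_0\Subset\omega$.

\subsection{The weights and the Carleman estimate for the heat equation}

We use the estimate of Fursikov and Imanuvilov \cite{FI} on a short time interval, with its two large parameters fixed once and for all.

\begin{lemma}\label{Lcar}
There are $\eta\in C^2(\overline\Omega)$, $b>\max\eta$ and $C>0$ such that
$$
\eta>0\ \text{in }\Omega,\qquad \eta=0\ \text{and}\ \nabla\eta\neq0\ \text{on }\partial\Omega,
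$$
and such that the following holds. Let $h\in(0,1)$, $\nu\in\{\nu_1,\ldots,\nu_m\}$ and
$$
\xi(t)=\frac{h}{h^2-t^2},\qquad\alpha(x,t)=(b-\eta(x))\,\xi(t)\qquad(|t|<h).
$$
Then every $z\in L^2(-h,h;H^2(\Omega)\cap H^1_0(\Omega))\cap H^1(-h,h;L^2(\Omega))$ satisfies
\begin{multline}\label{car}
\iint_{\Omega\times(-h,h)}e^{-2\alpha}\left(\xi^3|z|^2+\xi|\nabla z|^2\right)\diff x\diff t\\
\leq C\iint_{\Omega\times(-h,h)}e^{-2\alpha}|\partial_tz-\nu\Delta z|^2\diff x\diff t
+C\iint_{\omega_0\times(-h,h)}e^{-2\alpha}\xi^3|z|^2\diff x\diff t.
\end{multline}
\end{lemma}

This is \cite[Lemma 1.3]{FCG} after a change of the time variable. There the estimate is stated for $\nu=1$ on an interval $0<t'<T'$, with weights that are invariant under time reversal. Once the parameter inside the exponentials is fixed, the roles of $\xi$ and $\alpha$ are played by $s/(t'(T'-t'))$ and $s\beta(x)/(t'(T'-t'))$, for any $s\geq s_0(T'+T'^2)$. The function $\beta\in C^2(\overline\Omega)$ is positive, it is constant with nonzero gradient on $\partial\Omega$, and it is smaller than this constant in $\Omega$. It suffices to take $t'=\nu(t+h)$, $T'=2\nu h$ and $s=\sigma\nu^2h$ with $\sigma=s_0(4+2/\min_i\nu_i)$, and to write $\sigma\beta=b-\eta$.

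\subsection{Smoothing for the coupled Stokes systems}\label{Sreg}

Let $\mathcal{P}$ be the orthogonal projection of $L^2(\Omega)^{Nm}$ onto $\mathcal{H}$. On the domain $(H^2(\Omega)^N\cap V)^m$ we define
$$
\mathcal{A}_0y=-\mathcal{P}\left(\nu_i\Delta y^{(i)}\right)_{i},\qquad
\mathcal{A}y=\mathcal{A}_0y-\mathcal{P}\Big(\sum_{j=1}^m\big((B_{i,j}\cdot\nabla)y^{(j)}+a_{i,j}y^{(j)}\big)\Big)_{i}.
$$
The operator $\mathcal{A}_0$ is self-adjoint and positive in $\mathcal{H}$, and $\mathcal{A}$, $\mathcal{A}^*$ differ from it by operators that are bounded from $\mathcal{V}=\mathcal{D}(\mathcal{A}_0^{1/2})$ to $\mathcal{H}$. Hence $-\mathcal{A}$ and $-\mathcal{A}^*$ generate analytic semigroups \cite[Section 3.2]{Pazy}, and the solution of \eqref{adj} is $\varphi(t)=e^{-t\mathcal{A}^*}\varphi_0$.

Replacing $\varphi$ by $e^{-\kappa t}\varphi$, with $\kappa>0$, changes $a_{i,i}$ into $a_{i,i}-\kappa$. This preserves \eqref{hypAB} and only modifies the constant in \eqref{obs}. For $\kappa$ large, Young's inequality shows that the new operator satisfies $(\mathcal{A}^*u,u)\geq0$ on its domain. Until the end of the proof of \eqref{obs}, we may thus assume that for all solutions of \eqref{adj},
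\begin{equation}\label{mono}
t\mapsto\|\varphi(t)\|\quad\text{is nonincreasing.}
\end{equation}

\begin{lemma}\label{Lsmooth}
For $0<r\leq1$ and $t\geq r$, the solutions of \eqref{adj} satisfy
$$
r\|\varphi(t)\|_{H^2(\Omega)}+r^{3/2}\|\varphi(t)\|_{H^3(\Omega)}+r^2\|\partial_t\varphi(t)\|_{H^2(\Omega)}\leq C\|\varphi(t-r)\|.
$$
\end{lemma}

\begin{proof}
By analyticity, $\|\partial_t^k\varphi(t)\|\leq Cr^{-k}\|\varphi(t-r)\|$ for $k=0,1,2$. We recall the regularity of the stationary Stokes system \cite[Chapter I, Proposition 2.2]{Temam}: if $u\in V$ and $-\Delta u+\nabla q=f\in H^k(\Omega)^N$, with $k\in\{0,1\}$, then $\|u\|_{H^{k+2}(\Omega)}\leq C\|f\|_{H^k(\Omega)}$. We apply this to \eqref{adj} and absorb the lower order terms by interpolation, which gives
$$
\|\varphi(t)\|_{H^{k+2}(\Omega)}\leq C\left(\|\partial_t\varphi(t)\|_{H^k(\Omega)}+\|\varphi(t)\|\right)\qquad(k=0,1).
$$
The case $k=0$, used for $\varphi$ and for the solution $\partial_t\varphi$, bounds the first and third terms of the statement. By interpolation, $\|\partial_t\varphi(t)\|_{H^1(\Omega)}\leq Cr^{-3/2}\|\varphi(t-r)\|$, and the case $k=1$ then bounds the second term.
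\end{proof}

\subsection{An inequality for divergence-free fields}

For $\delta>0$ we split $\Omega$ into an interior part and a boundary layer:
$$
\Omega_\delta=\{x\in\Omega:\ \eta(x)>\delta\},\qquad L_\delta=\Omega\setminus\Omega_\delta.
$$
The next lemma refines the inequality $\|u\|\leq C\|\Delta\widehat u\|$ used in \cite{CG}.

\begin{lemma}\label{Llayer}
There are $c,C>0$ such that for $\delta\in(0,c)$ and $u\in V\cap H^3(\Omega)^N$,
$$
\|u\|\leq C\|\Delta\widehat u\|_{L^2(\Omega_\delta)}+C\delta^{3/2}\|u\|_{H^2(\Omega)}^{1/2}\|u\|_{H^3(\Omega)}^{1/2}.
$$
\end{lemma}

\begin{proof}
For $c$ small, $\nabla\eta$ does not vanish on $\overline{L_c}$, so there is $X\in C^1(\overline\Omega)^N$ with $X\cdot\nabla\eta=1$ on $L_c$. Since $\eta=0$ on $\partial\Omega$, we have for $f\in H^1(\Omega)$
\begin{equation}\label{layer}
\|f\|_{L^2(L_\delta)}^2=\int_\Omega|f|^2X\cdot\nabla\min(\eta,\delta)\diff x
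=-\int_\Omega\min(\eta,\delta)\,\nabla\cdot(|f|^2X)\diff x\leq C\delta\|f\|\,\|f\|_{H^1(\Omega)}.
\end{equation}
If $f\in H^1_0(\Omega)$, we can replace $\min(\eta,\delta)$ in the last integral by $\min(\eta,\delta)-\delta$, which vanishes outside $L_\delta$. The factor $\|f\|$ then becomes $\|f\|_{L^2(L_\delta)}$, and therefore $\|f\|_{L^2(L_\delta)}\leq C\delta\|\nabla f\|$. With $f=\widehat u$, this and the Poincar\'e inequality yield
$$
\|\nabla\widehat u\|^2=-\int_\Omega\Delta\widehat u\cdot\widehat u\diff x
\leq C\left(\|\Delta\widehat u\|_{L^2(\Omega_\delta)}+\delta\|\Delta\widehat u\|_{L^2(L_\delta)}\right)\|\nabla\widehat u\|.
$$
On the other hand $\partial_Nu_N=-\sum_{k<N}\partial_ku_k$, so the Poincar\'e inequality in the direction $x_N$ gives $\|u\|\leq C\|\partial_Nu\|\leq C\|\nabla\widehat u\|$. We conclude by applying \eqref{layer} to $f=\Delta\widehat u$.
\end{proof}

\section{The estimate for slowly decaying solutions of the adjoint system}\label{S3}

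To a large parameter $\mu$ we associate a rate of decay $\lambda$, a length of time $h$ and a width $\delta$:
\begin{equation}\label{par}
\lambda=\mu^{20},\qquad h=\mu^{-19},\qquad\delta=\mu^{-17}.
\end{equation}
They satisfy
\begin{equation}\label{par2}
\delta^{3/2}\lambda^{5/4}=\mu^{-1/2},\qquad\lambda h=\mu,\qquad\delta/h=\mu^2.
\end{equation}
This section is devoted to the following result.

\begin{theorem}\label{Tslow}
There are $\mu_0\geq1$ and $C_0>0$ with the following property. Let $\mu\geq\mu_0$ and $t_0\geq3h$, and let $\varphi$ be a solution of \eqref{adj} such that
\begin{equation}\label{slow}
\|\varphi(t_0-r)\|\leq e^{\lambda r}\|\varphi(t_0)\|\qquad(0\leq r\leq3h).
\end{equation}
Then
$$
\|\varphi(t_0)\|\leq e^{C_0/h}\,\|\widehat\varphi^{(1)}\|_{L^2(\omega\times(t_0-2h,t_0+2h))}.
$$
\end{theorem}

We first remove the pressure. The coefficients being constant, the divergence of the first equation in \eqref{adj} reads $\Delta\pi^{(i)}=0$. Consequently, the functions $w^{(i)}=\Delta\widehat\varphi^{(i)}$ satisfy, in the sense of distributions,
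\begin{equation}\label{heat}
\partial_tw^{(i)}-\nu_i\Delta w^{(i)}+\sum_{j=1}^i\left((B_{j,i}\cdot\nabla)w^{(j)}-a_{j,i}w^{(j)}\right)=a_{i+1,i}w^{(i+1)}\qquad(1\leq i\leq m),
\end{equation}
again with right-hand side $0$ for $i=m$. The following estimate for $w=(w^{(1)},\ldots,w^{(m)})$ requires no boundary condition.

\begin{proposition}\label{Pint}
There are $c,C>0$ such that for all $h,\delta\in(0,c)$, every solution $w$ of \eqref{heat} with components in $H^1(\Omega\times(-h,h))$ satisfies
$$
\|w\|_{L^2(\Omega_\delta\times(-\delta h,0))}\leq Ce^{b/h}\|w\|_{L^2(\omega_0\times(-h,h))}+C\delta^{-2}e^{-\delta/(4h)}\|w\|_{H^1(\Omega\times(-h,h))}.
$$
\end{proposition}

\begin{proof}
Fix $\chi\in C^\infty(\mathbb{R};[0,1])$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$, and set $z=\chi(\eta/\delta)w$. By \eqref{heat}, $\Delta w$ is square integrable. As $z$ vanishes near $\partial\Omega$, its components have the regularity required in Lemma \ref{Lcar}. Moreover, since $z=w$ in $\Omega_{\delta/2}$,
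$$
|\partial_tz^{(i)}-\nu_i\Delta z^{(i)}|\leq C(|z|+|\nabla z|)+C\delta^{-2}1_{L_{\delta/2}}(|w|+|\nabla w|).
$$
We sum \eqref{car} over the components of $z$. Because $\xi\geq1/h$, the contribution of $|z|+|\nabla z|$ is absorbed by the left-hand side if $h$ is small. Because $b>\max\eta$, we have $e^{-2\alpha}\xi^3\leq C$. Hence
$$
\|e^{-\alpha}w\|_{L^2(\Omega_\delta\times(-\delta h,0))}\leq C\|w\|_{L^2(\omega_0\times(-h,h))}
+C\delta^{-2}\left\|e^{-\alpha}(|w|+|\nabla w|)\right\|_{L^2(L_{\delta/2}\times(-h,h))}.
$$
It remains to compare the weights. For $\delta<\min(1,1/(4b))$,
$$
\alpha\leq\frac{b-\delta}{h(1-\delta^2)}\leq\frac{b-3\delta/4}{h}\quad\text{in }\Omega_\delta\times(-\delta h,0),
\qquad
\alpha\geq\frac{b-\delta/2}{h}\quad\text{in }L_{\delta/2}\times(-h,h).
$$
The result follows after multiplication by $e^{(b-3\delta/4)/h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tslow}]
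We may assume that $\|\varphi(t_0)\|=1$. We translate time so that $t_0=0$; the solution is then defined at least on $[-3h,\infty)$. Throughout the proof $\mu$ is large, and we set
$$
J=\|\widehat\varphi^{(1)}\|_{L^2(\omega\times(-2h,2h))}.
$$
We have to show that $J\geq e^{-C_0/h}$. Each of the three steps below estimates one of the three norms in Proposition \ref{Pint}.

\medskip
\textbf{Step 1. The global norm.} Let $|t|\leq2h$. Since $1/\lambda\leq h$, \eqref{slow} and \eqref{mono} give $\|\varphi(t-1/\lambda)\|\leq e^{\lambda|t|+1}$. By Lemma \ref{Lsmooth} with $r=1/\lambda$,
\begin{equation}\label{bern}
\lambda^{-1}\|\varphi(t)\|_{H^2(\Omega)}+\lambda^{-3/2}\|\varphi(t)\|_{H^3(\Omega)}+\lambda^{-2}\|\partial_t\varphi(t)\|_{H^2(\Omega)}\leq Ce^{\lambda|t|}.
\end{equation}
In particular,
\begin{equation}\label{upper}
\|w\|_{H^1(\Omega\times(-2h,2h))}\leq C\lambda^2e^{2\lambda h}\leq e^{3\mu}.
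\end{equation}

\textbf{Step 2. The interior norm.} Let $t\in(-\delta h,0)$, so that $\lambda|t|\leq1$. From \eqref{mono}, Lemma \ref{Llayer} applied to each $\varphi^{(i)}(t)$, and \eqref{bern}, we get
$$
1\leq\|\varphi(t)\|\leq C\|w(t)\|_{L^2(\Omega_\delta)}+C\delta^{3/2}\lambda^{5/4}.
$$
By \eqref{par2} the last term is at most $1/2$. Integrating in time, we obtain
\begin{equation}\label{lower}
\|w\|_{L^2(\Omega_\delta\times(-\delta h,0))}\geq c\sqrt{\delta h}=c\mu^{-18}.
\end{equation}

\textbf{Step 3. The local norm.} We have $w^{(1)}=\Delta\widehat\varphi^{(1)}$ and, since $a_{i+1,i}\neq0$, the $i$-th equation in \eqref{heat} expresses $w^{(i+1)}$ in terms of $w^{(1)},\ldots,w^{(i)}$. Therefore
$$
w^{(i)}=P_i\widehat\varphi^{(1)}\qquad(1\leq i\leq m),
$$
where $P_i$ is a differential operator in $(x,t)$ with constant coefficients, of order at most $2i$. Let $\zeta(x,t)=\zeta_0(x,t/h)$, where $\zeta_0\in C_c^\infty(\omega\times(-2,2))$ is fixed and equal to $1$ on $\omega_0\times(-1,1)$. For any $g\in C_c^\infty(\mathbb{R}^{N+1})^{N-1}$,
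$$
\left|\iint\zeta w^{(i)}\cdot g\diff x\diff t\right|=\left|\iint\widehat\varphi^{(1)}\cdot P_i^*(\zeta g)\diff x\diff t\right|\leq Ch^{-2m}J\,\|g\|_{H^{2m}(\mathbb{R}^{N+1})}.
$$
Together with \eqref{upper}, this shows that
$$
\|\zeta w\|_{H^{-2m}(\mathbb{R}^{N+1})}\leq Ch^{-2m}J,\qquad\|\zeta w\|_{H^1(\mathbb{R}^{N+1})}\leq Ch^{-1}e^{3\mu}.
$$
With $\theta=1/(2m+1)$, H\"older's inequality in the Fourier variables now gives
\begin{equation}\label{local}
\|w\|_{L^2(\omega_0\times(-h,h))}\leq\|\zeta w\|_{H^{-2m}(\mathbb{R}^{N+1})}^{\theta}\|\zeta w\|_{H^1(\mathbb{R}^{N+1})}^{1-\theta}\leq Ch^{-2}e^{3\mu}J^\theta.
\end{equation}

\medskip
We insert \eqref{upper}, \eqref{lower} and \eqref{local} in Proposition \ref{Pint} and recall that $\delta/h=\mu^2$:
$$
c\mu^{-18}\leq Ch^{-2}e^{b/h+3\mu}J^\theta+C\mu^{34}e^{3\mu-\mu^2/4}.
$$
For $\mu$ large, the last term is less than half the left-hand side. Since $1/h=\mu^{19}$, it follows that $1\leq e^{(b+1)/h}J^\theta$ for $\mu$ large. This is the claim, with $C_0=(b+1)/\theta$.
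\end{proof}

\begin{remark}
The exponents in \eqref{par} have not been optimized. What matters is that the layer is negligible ($\delta^{3/2}\lambda^{5/4}\ll1$), that the gain of the weight across the layer exceeds the decay of the solution ($\delta/h\gg\lambda h$), and that $1/h=\lambda^\gamma$ with $\gamma<1$. The last property is used in the next section.
\end{remark}

\section{Proof of the main results}\label{S4}

\subsection{Final state observability}

Every solution satisfies \eqref{slow} at a well chosen time. This leads to the following result.

\begin{lemma}\label{Lobs}
There is $C>0$ such that \eqref{obs} holds for all $T\in(0,1]$ and all $\varphi_0\in\mathcal{H}$.
\end{lemma}

\begin{proof}
By \eqref{mono}, it is enough to consider $T\leq T_*$, where $T_*>0$ is a small constant. Assume $\varphi_0\neq0$. The function
$$
F(t)=e^{-1/t^{20}}\|\varphi(t)\|
$$
is continuous on $(0,T/2]$, is positive for small $t$, and tends to $0$ as $t\to0$. It therefore attains its maximum at some $t_0\in(0,T/2]$. For $0\leq r\leq t_0/2$, the inequality $F(t_0-r)\leq F(t_0)$ and the mean value theorem give
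$$
\|\varphi(t_0-r)\|\leq\exp\left((t_0-r)^{-20}-t_0^{-20}\right)\|\varphi(t_0)\|\leq e^{\lambda r}\|\varphi(t_0)\|,
\qquad\lambda:=20\,(2/t_0)^{21}.
$$
Define $\mu$ and $h$ from this $\lambda$ by \eqref{par}. Then $h=\lambda^{-19/20}$ is a numerical constant times $t_0^{399/20}$. Since $1<399/20<20$ and $t_0\leq T_*$, we can fix $T_*$, independently of $\varphi_0$, in such a way that
$$
\mu\geq\mu_0,\qquad3h\leq t_0/2,\qquad C_0/h\leq t_0^{-20}.
$$
Then $(t_0-2h,t_0+2h)\subset(0,T)$, and Theorem \ref{Tslow} yields $F(t_0)\leq\|\widehat\varphi^{(1)}\|_{L^2(\omega\times(0,T))}$. We conclude that
$$
\|\varphi(T)\|\leq\|\varphi(T/2)\|=e^{(2/T)^{20}}F(T/2)\leq e^{(2/T)^{20}}F(t_0)\leq e^{(2/T)^{20}}\|\widehat\varphi^{(1)}\|_{L^2(\omega\times(0,T))},
$$
which is \eqref{obs}.
\end{proof}

As explained in Section \ref{Sreg}, \eqref{obs} then holds for the original coefficients $a_{i,i}$, to which we now return.

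\subsection{Proof of Theorem \ref{T1}}

A control can be extended by zero once the state has vanished, so in both theorems we may suppose $T\leq1$. For $\varepsilon=0$, the system \eqref{sys} reads $y'+\mathcal{A}y=\mathcal{P}(D_iv1_\omega)_i$. By Duhamel's formula, for every $\varphi_0\in\mathcal{H}$,
\begin{equation}\label{dual}
(y(T),\varphi_0)_{\mathcal{H}}=(y_0,\varphi(T))_{\mathcal{H}}+\iint_{\omega\times(0,T)}v(x,T-t)\cdot\widehat\varphi^{(1)}(x,t)\diff x\diff t.
\end{equation}
By \eqref{obs}, the map $\widehat\varphi^{(1)}|_{\omega\times(0,T)}\mapsto-(y_0,\varphi(T))_{\mathcal{H}}$ is a well defined linear form on a subspace of $L^2(\omega\times(0,T))^{N-1}$, of norm at most $e^{C/T^{20}}\|y_0\|$. The Riesz theorem provides $v$, with the same bound, for which the right-hand side of \eqref{dual} vanishes for all $\varphi_0$. Hence $y(T)=0$. \qed

\subsection{Proof of Theorem \ref{T2}}

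We apply the linear control repeatedly on shrinking time intervals. This is a known variant of the source term method of \cite{LTT}, see \cite[Section 3.3]{Mar}; we include the details for completeness. For $\tau\in(0,1]$, let
$$
\mathcal{X}_\tau=L^2(0,\tau;H^2(\Omega)^{Nm})\cap C^0([0,\tau];\mathcal{V})\cap H^1(0,\tau;\mathcal{H}),
$$
endowed with the sum of the three norms. We use two standard estimates, whose constants do not depend on $\tau$. If $y'+\mathcal{A}y=\mathcal{P}f$, then taking the inner product with $\mathcal{A}_0y$ and using Gr\"onwall's lemma gives
\begin{equation}\label{maxreg}
\|y\|_{\mathcal{X}_\tau}\leq C\left(\|y(0)\|_{\mathcal{V}}+\|f\|_{L^2(\Omega\times(0,\tau))}\right).
\end{equation}
Since $H^1(\Omega)\subset L^4(\Omega)$, the bilinear map $\mathcal{N}(y,\widetilde y)=((y^{(i)}\cdot\nabla)\widetilde y^{(i)})_i$ satisfies
\begin{equation}\label{bil}
\|\mathcal{N}(y,\widetilde y)\|_{L^2(\Omega\times(0,\tau))}\leq C\|y\|_{\mathcal{X}_\tau}\|\widetilde y\|_{\mathcal{X}_\tau}.
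\end{equation}

Let $y_0\in\mathcal{V}$, let $v$ be the control of Theorem \ref{T1} in time $\tau$, and let $\overline y$ be the corresponding solution of the linear system. Thus $\overline y(\tau)=0$ and, by \eqref{maxreg}, $R:=\|\overline y\|_{\mathcal{X}_\tau}\leq e^{C/\tau^{20}}\|y_0\|_{\mathcal{V}}$. The function $y=\overline y+u$ solves the nonlinear system with the same control if
$$
u'+\mathcal{A}u=-\mathcal{P}\mathcal{N}(\overline y+u,\overline y+u),\qquad u(0)=0.
$$
By \eqref{maxreg} and \eqref{bil}, for $R\leq c$ this is a fixed point problem for a contraction of the closed ball of radius $R$ in $\mathcal{X}_\tau$, and its solution satisfies $\|u\|_{\mathcal{X}_\tau}\leq CR^2$. Note that $y(\tau)=u(\tau)$. Setting $K(\tau)=e^{C_1/\tau^{20}}$ with $C_1$ large enough, we have proved the following: if $K(\tau)\|y_0\|_{\mathcal{V}}\leq1$, there are a control $v$ and a solution $y\in\mathcal{X}_\tau$ of \eqref{sys} with $\varepsilon=1$ such that
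\begin{equation}\label{step}
\|v\|_{L^2(\omega\times(0,\tau))}+\|y\|_{\mathcal{X}_\tau}\leq K(\tau)\|y_0\|_{\mathcal{V}},\qquad
\|y(\tau)\|_{\mathcal{V}}\leq K(\tau)^2\|y_0\|_{\mathcal{V}}^2.
\end{equation}

Now let $q=(2/3)^{1/20}$, $t_k=T(1-q^k)$ and $K_k=K(t_{k+1}-t_k)$ for $k\geq0$, so that $K_0>1$ and $K_{k+1}=K_k^{3/2}$. We take $\rho=K_0^{-4}$ and $\|y_0\|_{\mathcal{V}}\leq\rho$. If $y$ has been constructed up to time $t_k$ with $\|y(t_k)\|_{\mathcal{V}}\leq K_k^{-4}$, then \eqref{step} extends it to $[t_k,t_{k+1}]$, and
$$
\|y(t_{k+1})\|_{\mathcal{V}}\leq K_k^{-6}=K_{k+1}^{-4}.
$$
This defines $v$ and $y$ on $[0,T)$. Their norms on $[t_k,t_{k+1}]$ are at most $K_k^{-3}$, which is summable. Hence $v\in L^2(0,T;L^2(\omega)^{N-1})$, $y\in\mathcal{X}_T$ and $y(T)=0$. \qed

\begin{thebibliography}{99}

\bibitem{CaG}
N.~Carre\~no and M.~Gueye.
\newblock Insensitizing controls with one vanishing component for the Navier-Stokes system.
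\newblock {\em J. Math. Pures Appl. (9)}, 101(1):27--53, 2014.

\bibitem{CSFSS}
F.~W. Chaves-Silva, M.~G. Ferreira-Silva, and D.~A. Souza.
\newblock Optimal cost for the null controllability of the Stokes system with controls having $n-1$ components and applications.
\newblock arXiv:2512.04721, 2025.

\bibitem{CSL}
F.~W. Chaves-Silva and G.~Lebeau.
\newblock Spectral inequality and optimal cost of controllability for the Stokes system.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 22(4):1137--1162, 2016.

\bibitem{CG}
J.-M. Coron and S.~Guerrero.
\newblock Null controllability of the $N$-dimensional Stokes system with $N-1$ scalar controls.
\newblock {\em J. Differential Equations}, 246(7):2908--2921, 2009.

\bibitem{CL}
J.-M. Coron and P.~Lissy.
\newblock Local null controllability of the three-dimensional Navier-Stokes system with a distributed control having two vanishing components.
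\newblock {\em Invent. Math.}, 198(3):833--880, 2014.

\bibitem{FCG}
E.~Fern\'andez-Cara and S.~Guerrero.
\newblock Global Carleman inequalities for parabolic systems and applications to controllability.
\newblock {\em SIAM J. Control Optim.}, 45(4):1395--1446, 2006.

\bibitem{FCGIP}
E.~Fern\'andez-Cara, S.~Guerrero, O.~Y. Imanuvilov, and J.-P. Puel.
\newblock Local exact controllability of the Navier-Stokes system.
\newblock {\em J. Math. Pures Appl. (9)}, 83(12):1501--1542, 2004.

\bibitem{FI}
A.~V. Fursikov and O.~Y. Imanuvilov.
\newblock {\em Controllability of evolution equations}, volume~34 of {\em Lecture Notes Series}.
\newblock Seoul National University, Seoul, 1996.

\bibitem{GBdT}
M.~Gonz\'alez-Burgos and L.~de~Teresa.
\newblock Controllability results for cascade systems of $m$ coupled parabolic PDEs by one control force.
\newblock {\em Port. Math.}, 67(1):91--113, 2010.

\bibitem{Gue}
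S.~Guerrero.
\newblock Controllability of systems of Stokes equations with one control force: existence of insensitizing controls.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 24(6):1029--1054, 2007.

\bibitem{Ima}
O.~Y. Imanuvilov.
\newblock Remarks on exact controllability for the Navier-Stokes equations.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 6:39--72, 2001.

\bibitem{IPY}
O.~Y. Imanuvilov, J.-P. Puel, and M.~Yamamoto.
\newblock Carleman estimates for parabolic equations with nonhomogeneous boundary conditions.
\newblock {\em Chin. Ann. Math. Ser. B}, 30(4):333--378, 2009.

\bibitem{LBdT}
K.~Le~Balc'h and L.~de~Teresa.
\newblock The Kalman rank condition and the optimal cost for the null-controllability of coupled Stokes systems.
\newblock arXiv:2502.03690, 2025.

\bibitem{LR}
G.~Lebeau and L.~Robbiano.
\newblock Contr\^ole exact de l'\'equation de la chaleur.
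\newblock {\em Comm. Partial Differential Equations}, 20(1-2):335--356, 1995.

\bibitem{LTT}
Y.~Liu, T.~Takahashi, and M.~Tucsnak.
\newblock Single input controllability of a simplified fluid-structure interaction model.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 19(1):20--42, 2013.

\bibitem{Mar}
F.~Marbach.
\newblock Time-iteration methods for controllability.
\newblock arXiv:2602.19272, 2026.

\bibitem{Pazy}
A.~Pazy.
\newblock {\em Semigroups of linear operators and applications to partial differential equations}.
\newblock Springer-Verlag, New York, 1983.

\bibitem{PW}
K.~D. Phung and G.~Wang.
\newblock An observability estimate for parabolic equations from a measurable set in time and its applications.
\newblock {\em J. Eur. Math. Soc.}, 15(2):681--703, 2013.

\bibitem{PQS}
P.~Pol\'a\v{c}ik, P.~Quittner, and P.~Souplet.
\newblock Singularity and decay estimates in superlinear problems via Liouville-type theorems. I. Elliptic equations and systems.
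\newblock {\em Duke Math. J.}, 139(3):555--579, 2007.

\bibitem{RT}
A.~Roy and T.~Takahashi.
\newblock Controlling a nematic liquid crystal flow through its director field.
\newblock arXiv:2612.38575, 2026.

\bibitem{TTW}
T.~Takahashi, L.~de~Teresa, and Y.~Wu-Zhang.
\newblock Controllability results for cascade systems of $m$ coupled $N$-dimensional Stokes and Navier-Stokes systems by $N-1$ scalar controls.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 29:Paper No.~31, 2023.

\bibitem{TTW2}
T.~Takahashi, L.~de~Teresa, and Y.~Wu-Zhang.
\newblock A Kalman condition for the controllability of a coupled system of Stokes equations.
\newblock {\em J. Evol. Equ.}, 24, 2024.

\bibitem{Temam}
R.~Temam.
\newblock {\em Navier-Stokes equations. Theory and numerical analysis}.
\newblock North-Holland, Amsterdam, revised edition, 1979.

\end{thebibliography}

\end{document}
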